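\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\pr}{pr}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}

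\begin{document}

\title{Vanishing and rigidity of rho numbers on $G$-proper manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected linear real reductive group. We study what the delocalized eta invariants of cocompact $G$-proper manifolds can detect. For operators with a spectral gap they vanish at every non-elliptic element. In particular, the rho numbers that have been attached to $G$-homotopy equivalences and such elements are all zero. If $G$ has no compact Cartan subgroup, they vanish at every element without fixed points. If $G$ has one, we show that the signature operator always has a gap, and we compute its eta invariant by a character formula. We identify the structure set of a $G$-proper manifold with that of its slice, and use the formula to exhibit infinite structure sets. For the spin Dirac operator we prove a secondary form of the Atiyah--Hirzebruch theorem: a circle action forces the Atiyah--Patodi--Singer index class to vanish as soon as the boundary has positive scalar curvature. As a consequence, rho numbers cannot distinguish slice-compatible metrics of positive scalar curvature, unless all stabilizers are maximal compact.
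\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected linear real reductive group with maximal compact subgroup $K$. Let $X$ be a cocompact $G$-proper manifold without boundary. By Abels' theorem \cite{Abels}, $X=G\times_KS$ for a compact $K$-manifold $S$, called a slice. The orbital integral $\tau_g$ of a semisimple element $g\in G$ induces a trace $\Tr_g$ on invariant smoothing operators. The delocalized eta invariant of an invariant self-adjoint operator $P$ is
\begin{equation}\label{eta}
\eta_g(P)=\frac1{\sqrt\pi}\int_0^\infty\Tr_g\big(Pe^{-tP^2}\big)\frac{dt}{\sqrt t}.
\end{equation}
This definition is due to Lott \cite{Lott} for coverings and to Hochs, Wang and Wang \cite{HWW} for proper actions.

Piazza, Posthuma, Song and Tang \cite{PPST1,PPST2} proved the convergence of \eqref{eta} for invertible Dirac operators, for invertible smoothing perturbations, and when $0$ is isolated in the spectrum. They also proved the corresponding Atiyah--Patodi--Singer (APS) theorems. Their goal was to construct secondary invariants: a rho number $\rho_g(\mathbf h)$ for an invariant metric of positive scalar curvature, and a rho number $\rho_g(\mathbf f)$ for a $G$-homotopy equivalence. For non-elliptic $g$ they showed that these numbers are invariant under concordance and under $G$-h-cobordism, respectively. Two questions were left open.

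\begin{enumerate}
\item[(Q1)] Can rho numbers show that a structure set is infinite, as they do for discrete groups \cite{CW}? In \cite[\S6.4]{PPST2} this is tied to the problem of developing surgery theory for proper actions of non-compact groups.
\item[(Q2)] Can they distinguish invariant metrics of positive scalar curvature, in particular slice-compatible ones \cite[\S7]{PT}?
\end{enumerate}

We answer (Q1), and we answer (Q2) for slice-compatible metrics.

Call $P=D+C$ \emph{admissible} if $D$ is a $G$-invariant, formally self-adjoint, elliptic differential operator of order one, and $C$ is a self-adjoint element of the algebra $\mathcal L^c_G(X)$ of invariant smoothing operators with $G$-compact support. We say that $P$ \emph{has a gap} if $\operatorname{spec}_{L^2}(P)\cap(-a,a)\subset\{0\}$ for some $a>0$. The operators considered in \cite{PPST1,PPST2} are of this kind.

\begin{theorem}\label{thm:vanishing}
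Let $P$ be an admissible operator with a gap and let $g\in G$ be semisimple. Then $\eta_g(P)=0$ in each of the following cases:
\begin{enumerate}
\item $g$ is non-elliptic;
\item $g$ has no fixed point on $X$, and $\rank G>\rank K$.
\end{enumerate}
\end{theorem}

Thus, for non-elliptic $g$, the numbers $\rho_g(\mathbf f)$ and $\rho_g(\mathbf h)$ vanish identically. So do the eta invariants of the signature operator defined by symmetric perturbations in \cite[\S6.5]{PPST2}. Non-trivial invariants must be sought at elliptic elements of groups of equal rank. There the signature operator needs no perturbation at all.

\begin{theorem}\label{thm:signature}
Assume that $\rank G=\rank K$. Write $\dim G/K=2q$, and let $\cH$ be the space of $L^2$-harmonic $q$-forms on $G/K$. Give $X=G\times_KS$ any invariant metric.
\begin{enumerate}
\item The Hodge Laplacian of $X$ has a gap. The space of $L^2$-harmonic $j$-forms is isomorphic to $H^{j-q}(S;\CC)\otimes\cH$ as a representation of $G$.
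\item Let $X$ be oriented and of odd dimension. Let $\gamma$ be a regular element of a maximal torus $T\subset K$, without fixed points on $S$. Then the eta invariant $\eta_\gamma(X)$ of the signature operator does not depend on the metric, and
\begin{equation}\label{character}
\eta_\gamma(X)=\Phi_\fp(\gamma)\,\eta_\gamma(S),\qquad \Phi_\fp=\pm\prod_{\alpha\in\Delta_n^+}\frac{e^\alpha+1}{e^\alpha-1}.
\end{equation}
\end{enumerate}
Here $\Delta_n^+$ is a positive system of non-compact roots, the sign is fixed by the orientation of $G/K$, and $\eta_\gamma(S)$ is the equivariant eta invariant of the compact manifold $S$.
\end{theorem}

Let $\cS_G(X)$ be the set of $G$-h-cobordism classes of oriented $G$-homotopy equivalences $M\to X$, as in \cite[\S6.4]{PPST2}. The next theorem answers (Q1).

\begin{theorem}\label{thm:structure}
\begin{enumerate}
\item For every $G$ and every oriented $X=G\times_KS$, induction is a bijection $\cS_K(S)\to\cS_G(X)$.
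\item In the situation of Theorem \ref{thm:signature}(2), $\eta_\gamma(M)-\eta_\gamma(X)$ is a well-defined function of $[M\to X]\in\cS_G(X)$.
\item For every non-trivial $G$ with $\rank G=\rank K$ there is an $X$ for which these functions distinguish infinitely many elements of $\cS_G(X)$. These elements are represented by manifolds no two of which are related by an oriented $G$-diffeomorphism.
\end{enumerate}
\end{theorem}

Part (1) is elementary. It shows that the surgery problem for $G$ is the surgery problem for $K$.

The answer to (Q2) comes from a rigidity theorem which is of interest already for compact manifolds. Metrics are always of product type near the boundary, and $Y$ denotes the manifold with cylindrical ends associated to $Y_0$.

\begin{theorem}\label{thm:AH}
Let $\Gamma$ be a unimodular Lie group, possibly discrete. Let $Y_0$ be a connected cocompact $\Gamma$-proper manifold, with an invariant spin structure and an invariant metric whose scalar curvature is positive on $\partial Y_0$. Suppose that $Y_0$ carries a non-trivial isometric circle action commuting with $\Gamma$. Then the APS index class of the spin Dirac operator vanishes:
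\[
\Ind(D)=0\in K_*\big(C^*(Y_0\subset Y)^\Gamma\big).
\]
\end{theorem}

No curvature assumption is made in the interior, and the circle may have arbitrary isotropy groups and fixed points.

\begin{corollary}\label{cor:psc}
\begin{enumerate}
\item Let a compact connected Lie group act isometrically and non-trivially on a compact connected spin manifold of even dimension. If the boundary has positive scalar curvature, then the equivariant APS index is zero.
\item Let $Y_0$ be a connected cocompact $G$-proper manifold with an invariant spin structure and metric, where $Y_0$ and $G/K$ have even dimension. Assume that some stabilizer is not maximal compact, and that the boundary metric is slice-compatible and has positive scalar curvature. Then $\Ind(D)=0$, and for every semisimple $g$
\[
\eta_g(D_\partial)=2\int_{Y_0^g}c^g\,{\rm AS}_g(D),
\]
where the right-hand side is the local term of \cite[Theorem 1.2]{PPST2}.
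\end{enumerate}
\end{corollary}

Apply (2) to $X\times[0,1]$. It shows that the rho numbers of two slice-compatible metrics of positive scalar curvature on $X$ differ by a local term, and coincide when $g$ has no fixed points. Apply (1) to a cylinder. It shows that the Gromov--Lawson relative index of two metrics of positive scalar curvature is zero whenever they are invariant under the same non-trivial circle action. In particular, the Kreck--Stolz invariant \cite{KS} of such a metric depends only on the action.

\smallskip
\noindent{\bf Earlier work.}
For discrete groups, analogues of Theorem \ref{thm:vanishing}(1) have been derived from the Baum--Connes conjecture \cite{PS,XY}. The primary analogue, on the vanishing of $\tau_g$ on $K_0(C^*_rG)$, is due to Hochs and Wang \cite{HW2}. Our proof uses no $K$-theory. It shows that the integrand of \eqref{eta} is an exact derivative, by an argument close in spirit to Burghelea's treatment of elements of infinite order \cite{Bur}. Without a gap, $\eta_g$ can be non-zero at non-elliptic elements \cite{Lott,MS}.

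For $X=G/K$, Theorem \ref{thm:signature}(1) is Borel's theorem \cite{Borel}, which we use. Formula \eqref{character} is an exact form of an adiabatic limit formula in the sense of \cite{BC,Dai}. Reduction to the slice for primary invariants appears in \cite{HM,GMW,HW1}. The examples in Theorem \ref{thm:structure}(3) are induced from Hsiang's circle actions \cite{Hsiang}, and we separate them by the Atiyah--Singer invariant \cite[\S7]{AS}.

For empty boundary, parts (1) and (2) of Corollary \ref{cor:psc} are the theorems of Atiyah--Hirzebruch \cite{AH} and Hochs--Mathai \cite{HM}. Eta invariants of circle bundles with positive scalar curvature were computed in \cite{KS}. Wiemeler \cite{Wie} related the Atiyah--Hirzebruch theorem to the existence of invariant metrics of positive scalar curvature. We know of no earlier version of Theorem \ref{thm:AH} for general actions and non-empty boundary. Its proof combines Witten's deformation by a Killing field \cite{Wit} with Bismut's Lichnerowicz formula \cite{Bis}, taken at an imaginary parameter, and with Montgomery's magnetic inequality \cite{Mon}.

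One case of (Q2) is not settled here: elliptic elements of a non-compact group of equal rank, for metrics that are not slice-compatible.

\medskip
\noindent{\bf The paper is organized as follows.}
Section \ref{sec:prelim} sets up the algebras and traces. Section \ref{sec:heat} states the properties of the heat kernel that we need; their proofs are postponed to Section \ref{sec:proofs}. Theorem \ref{thm:vanishing} is proved in Section \ref{sec:eta}. Section \ref{sec:signature} treats the signature operator and structure sets, and Section \ref{sec:psc} treats positive scalar curvature.

\section{Algebras and delocalized traces}\label{sec:prelim}

\subsection{Orbital integrals}
We realize $G$ as a closed connected subgroup of $GL_N(\CC)$ stable under conjugate transposition. Then $K=G\cap U(N)$ and $\mathfrak g=\fk\oplus\fp$. Put $o=eK\in G/K$ and $|h|=d(o,ho)$.

A semisimple element $g$ is diagonalizable, its conjugacy class is closed, and its centralizer $Z_g$ is unimodular. It is \emph{elliptic} if it is conjugate into $K$, that is, if its eigenvalues have modulus one. Only elliptic elements can have fixed points on a $G$-proper manifold.

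Put $\tau_g(f)=\int_{G/Z_g}f(hgh^{-1})\,d(hZ_g)$. We use the following results of Harish-Chandra; see \cite{HC} and \cite[Part II]{Var}.

\begin{enumerate}
\item[(H1)] The spherical function $\Xi$ satisfies $\int_K\Xi(hkh')\,dk=\Xi(h)\Xi(h')$. For large $m$, the function $\Xi^2(1+|\cdot|)^{-m}$ is integrable and $\tau_g(\Xi(1+|\cdot|)^{-m})$ is finite.
\item[(H2)] The Schwartz space $\mathcal C(G)$ is defined by the seminorms $\sup\,\Xi^{-1}(1+|\cdot|)^m|L_uR_vf|$, where $u,v\in U(\mathfrak g)$. The seminorms $\|(1+|\cdot|)^mL_uR_vf\|_{L^2}$ define the same space and the same topology.
\item[(H3)] Let $\mathfrak h$ be a fundamental Cartan subalgebra of the Lie algebra of $Z_g$. For $f\in\mathcal C(G)$, the suitably normalized function $\xi\mapsto\tau_{ge^\xi}(f)$ is smooth at those $\xi\in\mathfrak h$ for which $ge^\xi$ is regular. There is a differential operator $\partial_g$ on $\mathfrak h$, independent of $f$, such that $\tau_g(f)=\lim_{\xi\to0}\partial_g\,\tau_{ge^\xi}(f)$.
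\end{enumerate}

\subsection{Definition of the algebras}
Let $\pr\colon X=G\times_KS\to G/K$ be the projection. Our operators act on an invariant Hermitian bundle, which we omit from the notation.

Choose a smooth function $\varrho\geq1$ on $G/K$ which is comparable to $1+d(o,\cdot)$ and whose derivatives of positive order are bounded. Pull it back to $X$. For $m,j\in\ZZ$ let $W^{m,j}=\varrho^{-m}H^j$, where $H^j$ is the Sobolev space. We define two Fr\'echet algebras of $G$-invariant operators:
\begin{itemize}
\item $\cM$ consists of those which are bounded on every $W^{m,j}$;
\item $\cA$ consists of those which are bounded from $W^{m,j}$ to $W^{m,j'}$ for all $m,j,j'$.
\end{itemize}
Both are closed under adjoints. The algebra $\cA$ is an ideal in $\cM$. It contains $\mathcal L^c_G(X)$ and is stable under composition with invariant differential operators.

If $\pr x=h_1K$, $\pr y=h_2K$ and $h=h_1^{-1}h_2$, put $\Xi_m(x,y)=\Xi(h)(1+|h|)^{-m}$. Fix a semisimple element $g$. Let $\cB_g$ be the Fr\'echet space of $Z_g$-invariant operators whose kernels are smooth and are $O(\Xi_m)$ for every $m$, together with all their covariant derivatives. By (H1), $\cB_g$ is an algebra.

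\subsection{The traces}
Choose $c_g\geq0$ on $X$ with $\int_{Z_g}c_g(z^{-1}x)\,dz=1$. For $F\in\cB_g$ set
\begin{equation}\label{trace}
\Tr_g(F)=\int_Xc_g(x)\tr\big(gF(g^{-1}x,x)\big)\,dx .
\end{equation}
By (H1) this is a continuous functional, independent of the choice of $c_g$. When $Z_g$ is compact we give it volume one and take $c_g=1$.

The functional $\Tr_g$ is a trace. Indeed, $\tr(gF(g^{-1}x,y)F'(y,x))$ is invariant under the diagonal action of $Z_g$, and its integral against $c_g(x)$ converges absolutely by (H1). We may therefore replace $c_g(x)$ by $c_g(y)$, which turns $\Tr_g(FF')$ into $\Tr_g(F'F)$. On $G$-invariant operators, $\Tr_g$ is the trace $\tau_g^X$ of \cite{PPST1,PPST2}.

A kernel will be called \emph{uniform} if it is supported at bounded distance from the diagonal and all its derivatives are bounded.

\begin{lemma}\label{lem:kernels}
\begin{enumerate}
\item There is a continuous inclusion $\cA\subset\cB_g$. For every $F\in\cA$ there is $f_F\in\mathcal C(G)$ such that $\Tr_g(F)=\tau_g(f_F)$ for all semisimple $g$.
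\item Let $B$ be $Z_g$-invariant with uniform kernel. If $F\in\cA$ varies in a set which is bounded in $\cM$, then $\Tr_g(BF)$ stays bounded.
\end{enumerate}
\end{lemma}

The proof is given in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:displacement}
Let $g$ be semisimple and without fixed points on $X$. There are $\ell>0$ and a neighbourhood $U$ of $g$ in $Z_g$ such that $d(g'x,x)\geq\ell$ for all $g'\in U$ and $x\in X$.
\end{lemma}

\begin{proof}
Otherwise there are $g_n\to g$ in $Z_g$, $h_n\in G$ and $s_n\in S$ such that $k_n=h_ng_nh_n^{-1}$ satisfies $d(k_ns_n,s_n)\to0$. By properness we may assume that $k_n$ converges to an element $k$ with a fixed point. Then $k$ is diagonalizable and has the same eigenvalues as $g$.

Let $\phi$ be the locally constant function which equals $\lambda$ near each eigenvalue $\lambda$ of $g$. Then $\phi(k)=k$. Since $g_n$ commutes with $g$, we also have $\phi(g_n)=g$ for large $n$. Hence $h_ngh_n^{-1}=\phi(k_n)\to k$. The conjugacy class of $g$ is closed, so $g$ is conjugate to $k$ and has a fixed point. This is a contradiction.
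\end{proof}

\section{The heat kernel}\label{sec:heat}

Let $P=D+C$ be admissible and put $A_t=e^{-tP^2}$. The following three propositions are proved in Section \ref{sec:proofs}. Their estimates are uniform over smooth compact families of operators, provided that the gap is uniform.

\begin{proposition}\label{prop:calculus}
The norm of $e^{isP}$ on $W^{m,j}$ is $O((1+|s|)^{|m|})$. The map $\varphi\mapsto\varphi(P)$ is continuous from the Schwartz space of $\RR$ to $\cA$. The set $\{A_t:0<t\leq1\}$ is bounded in $\cM$.
\end{proposition}

\begin{proposition}\label{prop:times}
\begin{enumerate}
\item If $P$ has a gap, the projection $\Pi$ onto $\ker P$ lies in $\cA$, and $A_t-\Pi\to0$ exponentially in $\cA$ as $t\to\infty$.
\item Let $g$ be semisimple and without fixed points. Let $Q$ be the sum of a $Z_g$-invariant differential operator, whose coefficients are bounded with all their derivatives, and a $Z_g$-invariant operator with uniform kernel. Then $\Tr_g(QA_t)$ is bounded for $0<t\leq1$.
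\end{enumerate}
\end{proposition}

In particular, \eqref{eta} converges when $P$ has a gap and $g$ has no fixed points.

\begin{proposition}\label{prop:formula}
Let $P$ have a gap and let $\ell>0$. Let $\psi$ be an odd function with $\psi(+\infty)=1$ and $\psi'$ Schwartz. Assume that $\widehat{\psi'}$ is supported in a sufficiently small interval, depending only on $\ell$ and on the principal symbol of $D$. Then $\sgn P-\psi(D)\in\cA$, and
\[
\eta_g(P)=\Tr_g\big(\sgn P-\psi(D)\big)
\]
for every semisimple $g$ which moves all points of $X$ by at least $\ell$.
\end{proposition}

\section{Delocalized eta invariants: transgression and vanishing}\label{sec:eta}

\subsection{A transgression formula}
Let $\delta$ be one of the following two derivations.
\begin{enumerate}
\item[(a)] $\delta=[H,\cdot]$, where $H$ is a smooth function on $X$ such that $dH$ is $Z_g$-invariant and bounded with all its derivatives, and $|H(x)-H(y)|\leq {\rm const}\,(1+d(\pr x,\pr y))$. We require $H(zx)-H(x)$ to be constant in $x$ for each $z\in Z_g$.
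\item[(b)] $\delta=d/ds$, for a smooth family $P=D_s$ of admissible differential operators.
\end{enumerate}
In both cases $\dot P=\delta(P)$ is an operator of the type $Q$ in Proposition \ref{prop:times}(2), and $\dot P\cB_g\subset\cB_g$. Moreover $\delta(A_t)$ is a smooth $\cB_g$-valued function of $t>0$. In case (a) this holds because $[H,\cdot]$ is continuous on $\cB_g$. In case (b) it follows from Proposition \ref{prop:calculus} and Duhamel's formula, in whose integrand one heat operator always has time at least $t/2$.

\begin{lemma}\label{lem:transgression}
For $t>0$,
\[
\frac1{\sqrt t}\Tr_g\big(\delta(PA_t)\big)=2\frac{d}{dt}\Big(\sqrt t\,\Tr_g(\dot PA_t)\Big).
\]
\end{lemma}

\begin{proof}
Fix $t$ and put $\phi(u)=\Tr_g(PA_{t-u}\,\delta(A_u))$ for $0<u<t$. We have
\[
\partial_u\delta(A_u)=-(\dot PP+P\dot P)A_u-P^2\delta(A_u).
\]
The contribution of the last term to $\phi'(u)$ cancels that of $\partial_uA_{t-u}$. By the trace property, $\phi'(u)=-2\Tr_g(\dot PP^2A_t)$, which is constant in $u$.

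From $A_{2u}=A_u^2$ and the trace property we also get $\phi(2u)=2\phi(u)$ for $u<t/2$. Hence $\phi(u)=-2u\Tr_g(\dot PP^2A_t)$. Applying the Leibniz rule to $PA_{t/2}A_{t/2}$ gives
\[
\Tr_g(\delta(PA_t))=\Tr_g(\dot PA_t)+2\phi(t/2)=\Tr_g\big(\dot P(1-2tP^2)A_t\big).
\]
This is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vanishing}}
(1) Since $g$ is non-elliptic, it has an eigenspace $V\subset\CC^N$ for an eigenvalue of modulus different from one. The group $Z_g$ preserves $V$. Thus $\chi(z)=\log|\det(z|_V)|$ is a homomorphism $Z_g\to\RR$ with $\chi(g)\neq0$. Let $v\in\Lambda^{\dim V}\CC^N$ span the top exterior power of $V$, and define
\[
H(x)=-\log\|h^{-1}v\|\qquad\text{if }\pr x=hK .
\]
This is well defined because $K\subset U(N)$, and
\[
H(zx)=H(x)+\chi(z)\qquad(z\in Z_g).
\]
As a function on $G/K$, it satisfies $H(hh'K)-H(hK)=-\log\|h'^{-1}v_h\|$, where $v_h=h^{-1}v/\|h^{-1}v\|$ is a unit vector. The unit sphere is compact, so all derivatives of $H$ of positive order are bounded. We are therefore in case (a).

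The kernel of $[H,F]$ at $(g^{-1}x,x)$ is $-\chi(g)F(g^{-1}x,x)$. Hence
\[
\Tr_g([H,F])=-\chi(g)\Tr_g(F)\qquad(F\in\cB_g).
\]
Take $F=PA_t$ and integrate Lemma \ref{lem:transgression}. By Proposition \ref{prop:times}(2), the boundary term at $t=0$ vanishes. We obtain
\begin{equation}\label{exact}
\frac1{\sqrt\pi}\int_0^t\Tr_g(PA_u)\frac{du}{\sqrt u}=-\frac{2\sqrt t}{\sqrt\pi\,\chi(g)}\Tr_g\big([H,P]A_t\big).
\end{equation}

So far the gap has not been used. It implies that $\Tr_g([H,P]A_t)$ converges exponentially to $\Tr_g([H,P]\Pi)=\Tr_g(\Pi[H,P]\Pi)$. From $P\Pi=0$ we get $[H,P]\Pi=-P[H,\Pi]$, and therefore $\Pi[H,P]\Pi=0$. So \eqref{exact} tends to zero as $t\to\infty$.

\smallskip
(2) By (1) we may assume that $g$ is elliptic. Lemma \ref{lem:displacement}, Proposition \ref{prop:formula} and Lemma \ref{lem:kernels} give a single function $f\in\mathcal C(G)$ such that $\eta_{g'}(P)=\tau_{g'}(f)$ for all semisimple $g'\in Z_g$ near $g$.

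Let $\mathfrak h$ be as in (H3); it is a Cartan subalgebra of $\mathfrak g$. As $\rank G>\rank K$, the element $ge^\xi$ is non-elliptic for $\xi$ outside a proper subspace of $\mathfrak h$. By (1) and continuity, $\tau_{ge^\xi}(f)=0$ for all small $\xi$ such that $ge^\xi$ is regular. By (H3), $\tau_g(f)=0$. \qed

\begin{remark}
The gap cannot be omitted. Take $G=X=\RR$, $P=-i\,d/dx$ and $H(x)=x$. Then \eqref{exact} gives $\eta_g(P)=-i/(\pi g)$, in agreement with a direct computation.
\end{remark}

\subsection{Stability}
\begin{proposition}\label{prop:stability}
Let $g$ be semisimple and without fixed points. Let $D_s$, $s\in[0,1]$, be a smooth family of admissible differential operators. Suppose that for some $a>0$ no $D_s$ has $a$ or $-a$ in its spectrum, and that $D_0$ and $D_1$ have no non-zero spectrum in $[-a,a]$. Then $\eta_g(D_0)=\eta_g(D_1)$.
\end{proposition}

\begin{proof}
The operators $D_s\pm a$ are uniformly invertible. Apply Lemma \ref{lem:transgression}, case (b), and integrate over $t_0\leq t\leq t_1$. By Proposition \ref{prop:times}, the boundary terms tend to zero uniformly in $s$ as $t_0\to0$ and $t_1\to\infty$. Hence $\eta_g(D_s\pm a)$ is independent of $s$.

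Let $s=0$ or $s=1$. Then $\sgn(D_s+a)+\sgn(D_s-a)=2\sgn D_s$. The function $\psi(\cdot\pm a)-\psi$ is Schwartz, and its Fourier transform is supported in a small interval. By finite propagation speed and Lemma \ref{lem:displacement}, $\Tr_g(\psi(D_s\pm a)-\psi(D_s))=0$. Proposition \ref{prop:formula} now gives
\[
2\eta_g(D_s)=\eta_g(D_s+a)+\eta_g(D_s-a).\qedhere
\]
\end{proof}

\section{Secondary invariants of the signature operator}\label{sec:signature}

\subsection{The gap}
Assume that $\rank G=\rank K$. Borel's theorem \cite{Borel}, see also \cite[Theorem 1.1, Proposition 1.2 and \S4]{Olb}, says that the Hodge Laplacian of $G/K$ has a gap. It also says that the kernel $\cH$ is concentrated in degree $q$ and is a finite sum of discrete series representations. In particular, each $K$-type has finite multiplicity in $\cH$.

Let $\mathbf b$ be a $K$-invariant inner product on $\fp$ and $\mathbf h_S$ a $K$-invariant metric on $S$. Through $TX=G\times_K(\fp\oplus TS)$ they define invariant metrics
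\[
\mathbf h_\varepsilon=\varepsilon^{-2}\mathbf b\oplus\mathbf h_S
\]
on $X$. Metrics of this form are called \emph{slice-compatible} \cite{PPST1}.

We identify $\Omega(X)$ with $(C^\infty(G)\otimes\Lambda\fp^*\,\hat\otimes\,\Omega(S))^K$. Then $d=d_S+d_\fp+\iota$; see \cite[\S10.1]{BGV}. Here $d_\fp=\sum e^i\wedge R_{e_i}$ for an orthonormal basis $e_i$ of $\fp$, acting by right derivatives. The operator $\iota$ has order zero and raises the degree in $\Lambda\fp^*$ by two.

After the usual isometric rescaling, the operator $d+d^*$ of $\mathbf h_\varepsilon$ becomes
\[
Q_\varepsilon+\varepsilon^2R,\qquad Q_\varepsilon=D_S+\varepsilon D_\fp,
\]
where $D_S=d_S+d_S^*$, $D_\fp=d_\fp+d_\fp^*$, and $R=\iota+\iota^*$ is bounded. The operators $D_S$ and $D_\fp$ act on different factors of the graded tensor product, so they anticommute. Thus $Q_\varepsilon^2=D_S^2+\varepsilon^2D_\fp^2$.

\begin{proof}[Proof of Theorem \ref{thm:signature}(1)]
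Since $K$ is connected, it acts trivially on the harmonic forms of $S$. Hence $\ker D_S=H^*(S)\otimes L^2\Omega(G/K)$, and on this space $D_\fp$ is the operator $d+d^*$ of $G/K$. On the orthogonal complement $D_S^2$ is bounded below. So there is $a>0$ such that, for $\varepsilon\leq1$,
\[
\operatorname{spec}(Q_\varepsilon)\cap(-2a\varepsilon,2a\varepsilon)=\{0\},\qquad\ker Q_\varepsilon=H^*(S)\otimes\cH .
\]

Take $\varepsilon$ small. Then $\pm a\varepsilon$ is not in the spectrum of $Q_\varepsilon+s\varepsilon^2R$ for any $s\in[0,1]$. Let $\mathcal E$ be the spectral subspace of $Q_\varepsilon+\varepsilon^2R$ for the interval $(-a\varepsilon,a\varepsilon)$. By the Riesz integral, the projections onto $\mathcal E$ and onto $\ker Q_\varepsilon$ differ by $O(\varepsilon)$ in norm. Both are $G$-invariant and preserve the degree. Therefore $\mathcal E\cong H^*(S)\otimes\cH$ as graded representations.

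We claim that $d=0$ on $\mathcal E$. Let $\Omega^\infty$ be the complex of forms on $X$ which lie in all Sobolev spaces. The inclusion $\mathcal E\subset\Omega^\infty$ induces an isomorphism in cohomology, because the Laplacian is invertible on the complement.

Now filter $\Omega^\infty$ by the degree in $\Lambda\fp^*$. The Green operator of $S$ acts fibrewise and commutes with $Q_\varepsilon^2$, so it preserves $\Omega^\infty$. It follows that $E_1=H^*(S)\otimes\Omega^\infty(G/K)$, with the de Rham differential. By Borel's theorem $E_2=H^*(S)\otimes\cH$. This lies in a single filtration degree, so the spectral sequence degenerates.

The argument applies to each $K$-isotypic component separately. Thus each isotypic component of $\mathcal E$ is a finite-dimensional complex whose cohomology has the same dimension as the complex itself. This proves the claim. Hence $\mathcal E$ consists of harmonic forms, and the assertion holds for $\mathbf h_\varepsilon$.

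Finally, all invariant metrics on $X$ are bi-Lipschitz equivalent. The space of harmonic forms is the reduced $L^2$-cohomology, which does not depend on the metric. The size of the gap of $d+d^*$ is
\[
\inf\big\{\|du\|/\operatorname{dist}(u,\ker d):u\in\operatorname{dom}d,\ du\neq0\big\}.
\]
So it is positive for every invariant metric, and bounded below on compact families of metrics.
\end{proof}

\begin{remark}
Let $\dim X=2m-1$. In the equal rank case, the middle degree invertibility assumption of \cite[\S6.5]{PPST2} is therefore equivalent to $H^{m-q}(S;\CC)=0$. In particular it does not depend on the metric, a point left open there.
\end{remark}

\subsection{The character formula}
On an oriented Riemannian manifold of dimension $n$, put $c(e)=e\wedge-\iota_e$ and $\omega=i^{\lfloor(n+1)/2\rfloor}c(e_1)\cdots c(e_n)$. If $n$ is odd, the involution $\omega$ commutes with $d+d^*$, and the signature operator is $\omega(d+d^*)$, acting on all forms.

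Orient $\fp$ and $S$ so that $\omega_X=\omega_\fp\omega_S$, and put
\[
\Phi_\fp(\gamma)=\frac{\tr(\omega_\fp\gamma\,|\,\Lambda\fp^*\otimes\CC)}{\det(1-\gamma\,|\,\fp)} .
\]
Decomposing $\fp$ into root planes gives the product in \eqref{character}.

\begin{proof}[Proof of Theorem \ref{thm:signature}(2)]
The regular element $\gamma$ fixes only the point $o$ of $G/K$. Hence $Z_\gamma\subset K$, and $\gamma$ has no fixed points on $X$.

Along a path of invariant metrics the signature operators have a uniform gap, by part (1). We transport them to a fixed Hilbert space by invariant bundle isometries, which does not change $\Tr_\gamma$. Proposition \ref{prop:stability} shows that $\eta_\gamma(X)$ does not depend on the metric.

We may therefore use $\mathbf h_\varepsilon$ with $\varepsilon$ small. The involution $\omega_X$ commutes with $D_S$, with $D_\fp$, and hence with $R$. By the previous proof, Proposition \ref{prop:stability} applies to the family $P_s=\omega_X(Q_\varepsilon+s\varepsilon^2R)$, with $a\varepsilon$ in place of $a$. Thus $\eta_\gamma(X)=\eta_\gamma(P_0)$.

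Let $P_S$ be the signature operator of $S$. Then
\[
P_0=\omega_\fp\otimes P_S+\varepsilon\,\omega_XD_\fp,\qquad P_0^2=P_S^2+\varepsilon^2D_\fp^2 .
\]
The involution $\omega_\fp$ commutes with $P_0^2$ and anticommutes with $\omega_XD_\fp$. So the second summand of $P_0$ does not contribute to $\Tr_\gamma(P_0e^{-tP_0^2})$.

For the first summand, decompose $\Omega(S)$ into the eigenspaces $E_\lambda$ of $P_S$. These are finite-dimensional $K$-modules. The corresponding expansion of $(\omega_\fp\otimes P_S)e^{-tP_0^2}$ converges in $\cA$. Indeed, define the Sobolev norms by $Q_\varepsilon$. Functions of $P_S$ commute with $Q_\varepsilon^2$ and with $\varrho$, so $1_{\{|P_S|>r\}}(1+P_S^2)^{-1}$ has norm at most $r^{-2}$ on each $W^{m,j}$.

On the summand belonging to $E_\lambda$, the operator $D_\fp$ is the operator $D_{\fp,\lambda}=d+d^*$ of $G/K$, twisted by $G\times_KE_\lambda$ and graded by $\omega_\fp$. We apply the fixed point formula for $\Tr_\gamma$ \cite{HW1,PPST1}. For an isolated fixed point it is the Atiyah--Bott formula, and it gives
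\[
\Tr_\gamma\big(\omega_\fp e^{-uD_{\fp,\lambda}^2}\big)=\Phi_\fp(\gamma)\tr(\gamma|E_\lambda)\qquad\text{for all }u>0 .
\]
Consequently
\[
\Tr_\gamma(P_0e^{-tP_0^2})=\Phi_\fp(\gamma)\sum_\lambda\lambda e^{-t\lambda^2}\tr(\gamma|E_\lambda).
\]
Integration in $t$ gives \eqref{character}.
\end{proof}

\begin{remark}
Let $g\in T$ be singular and without fixed points. As in the proof of Theorem \ref{thm:vanishing}(2), we get $\eta_g(X)=\lim_{\xi\to0}\partial_g\,\eta_{ge^\xi}(X)$, with $\xi\in\mathfrak t$. So \eqref{character} determines the eta invariant at every semisimple element without fixed points.
\end{remark}

\subsection{Structure sets}
We recall the definition of $\cS_G(X)$. Its elements are represented by smooth oriented $G$-homotopy equivalences $\mathbf f\colon M\to X$, where $M$ is cocompact, $G$-proper and without boundary. Two of these are identified if they form the boundary of an oriented $G$-homotopy equivalence onto $X\times[0,1]$.

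We shall use Donnelly's theorem \cite{Don} in the following form. Let $Z$ be a compact oriented $K$-manifold of even dimension, and suppose that $\gamma\in K$ has no fixed points on $\partial Z$. Then, up to a universal sign,
\begin{equation}\label{donnelly}
\tfrac12\eta_\gamma(\partial Z)={\rm Fix}_\gamma(Z)-{\rm Sign}(\gamma,Z).
\end{equation}
Here ${\rm Fix}_\gamma(Z)$ is the fixed point expression in the $G$-signature theorem \cite[\S6]{AS}. As $K$ is connected, ${\rm Sign}(\gamma,Z)$ does not depend on $\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:structure}(1) and (2)]
Let $\mathbf f\colon M\to X$ be a smooth $G$-map. The map $\pr\circ\,\mathbf f$ is equivariant with homogeneous target, so it is a submersion. Hence $S_M=\mathbf f^{-1}(S)$ is a compact $K$-manifold, $M=G\times_KS_M$, and $\mathbf f$ is induced from its restriction $\mathbf f_S\colon S_M\to S$.

The map $(\xi,s)\mapsto[e^\xi,s]$ is a $K$-diffeomorphism $\fp\times S_M\to M$. So $S_M$ is a $K$-equivariant deformation retract of $M$, and likewise $S$ is one of $X$. Therefore, if $\mathbf f$ is a $G$-homotopy equivalence, $\mathbf f_S$ is a $K$-homotopy equivalence. The converse holds because homotopies can be induced.

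The same argument applies to maps into $X\times[0,1]$, and it respects boundaries and orientations. Thus induction and restriction to the slice are mutually inverse, on representatives and on h-cobordisms. This proves (1).

For (2), note first that $\gamma$ has no fixed points on any $K$-manifold which maps equivariantly to $S$. Let $Z$ be the slice of an h-cobordism between $M_1$ and $M_2$. The inclusion $S_{M_1}\subset Z$ is a homotopy equivalence, so $H^*(Z,\partial Z)\to H^*(Z)$ is zero. Both terms on the right of \eqref{donnelly} vanish, and $\eta_\gamma(S_{M_1})=\eta_\gamma(S_{M_2})$. Now apply \eqref{character}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}(3)]
Choose a non-trivial character $\beta$ of $T$ whose stabilizer in the Weyl group $W_K$ is trivial. There is at most one $w_1\in W_K$ with $w_1\beta=\beta^{-1}$. Choose $n\geq4$; if $w_1$ exists, we require that $\det(w_1)(-1)^{n+1}=1$.

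By Hsiang's theorem \cite{Hsiang}, there are infinitely many homotopy equivalences $N\to\CC P^n$, with $N$ closed and smooth, whose rational Pontryagin classes are pairwise different. Let $x\in H^2(N)$ be the pull-back of the standard generator, and orient $N$ by $x^n$. Let $\Sigma_N\to N$ be the circle bundle with Euler class $x$, and let $T$ act on its fibres through $\beta$. Put
\[
X_N=G\times_T\Sigma_N,\qquad S_N=K\times_T\Sigma_N,\qquad X=X_{\CC P^n}.
\]
The given maps lift to oriented $G$-homotopy equivalences $X_N\to X$.

Let $\gamma$ be a topological generator of $T$. It is regular and has no fixed points on $S_N$. The manifold $S_N$ bounds $Z_N=K\times_TB_N$, where $B_N$ is the disc bundle of $\Sigma_N$. The fixed set of $\gamma$ in $Z_N$ consists of one copy of $N$ for each $w\in W_K$. Its normal bundle is the sum of $T_{wT}(K/T)$ and the line bundle of $\Sigma_N$, on which $T$ acts through $w\beta$. Hence, up to an overall sign,
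\begin{gather*}
{\rm Fix}_\gamma(Z_N)=\Phi_\fk(\gamma)\sum_{w\in W_K}\det(w)\,\sigma_N\big((w\beta)(\gamma)\big),\\
\sigma_N(z)=\Big\langle\frac{ze^{2x}+1}{ze^{2x}-1}\,L(N),[N]\Big\rangle .
\end{gather*}
Here $\Phi_\fk=\prod(e^\alpha+1)/(e^\alpha-1)$, the product being over the positive roots of $K$, and $L=\sum L_j$ is the Hirzebruch class.

The rational function $\sigma_N$ has no pole other than $z=1$, and
\[
\sigma_N(e^{2y})=\sum_j\frac{\coth^{(n-2j)}(y)}{(n-2j)!}\big\langle x^{n-2j}L_j(N),[N]\big\rangle .
\]
The derivatives of $\coth$ have poles of distinct orders at $0$. So if $N$ and $N'$ have different Pontryagin classes, then $\sigma=\sigma_N-\sigma_{N'}$ has a pole at $z=1$. The formula also shows that $\sigma(z^{-1})=(-1)^{n+1}\sigma(z)$.

Suppose that $\eta_\gamma(X_N)=\eta_\gamma(X_{N'})$ for all topological generators $\gamma$. Since $\Phi_\fp(\gamma)\neq0$, equations \eqref{character} and \eqref{donnelly} show that
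\begin{equation}\label{constant}
\Phi_\fk(\gamma)\sum_w\det(w)\,\sigma\big((w\beta)(\gamma)\big)
\end{equation}
is constant on the dense set of generators.

Let $T_\beta$ be the identity component of $\ker\beta$. If $w\neq1,w_1$, then the weight $w\beta$ has the same length as $\beta$ and differs from $\beta^{\pm1}$, so it is non-trivial on $T_\beta$. We can therefore choose $\gamma_0\in T_\beta$ with $(w\beta)(\gamma_0)\neq1$ for all these $w$, and with $e^\alpha(\gamma_0)\neq-1$ for all roots $\alpha$ of $K$.

Let $\gamma\to\gamma_0$. Then $|\Phi_\fk(\gamma)|$ is bounded below, and the terms with $w\neq1,w_1$ are bounded. By the choice of $n$, the remaining terms add up to $\sigma(\beta(\gamma))$ or $2\sigma(\beta(\gamma))$, which is unbounded. This contradicts the constancy of \eqref{constant}.

So the functions $\gamma\mapsto\eta_\gamma(X_N)$ are pairwise different. They are invariant under $G$-h-cobordisms by (2), and under oriented $G$-diffeomorphisms by Theorem \ref{thm:signature}.
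\end{proof}

\section{Metrics of positive scalar curvature}\label{sec:psc}

\subsection{A Lichnerowicz formula}
Consider the situation of Theorem \ref{thm:AH}. The action of $\RR/2\pi\ZZ$ extends to $Y$. Let $V$ be its Killing field and $\theta$ the dual $1$-form. We use the conventions $c(v)^2=-|v|^2$ and $c(d\theta)=\sum_{i<j}d\theta(e_i,e_j)c(e_i)c(e_j)$.

The Lie derivative on spinors is
\[
\mathcal L_V=\nabla_V-\tfrac14c(d\theta).
\]
The self-adjoint operator $\Lambda=-i\mathcal L_V$ has spectrum in $\frac12\ZZ$, and it commutes with $\Gamma$, $D$ and $c(V)$. For $r\in\RR$ put
\[
D_r=D+ir\,c(V),\qquad\nabla^r=\nabla+ir\theta .
\]
The following identity is Bismut's formula \cite{Bis}, \cite[\S8.3]{BGV} at an imaginary parameter. Note the sign of $r$ in the connection.

\begin{lemma}\label{lem:bismut}
$D_r^2=(\nabla^{-r})^*\nabla^{-r}+\frac14\scal+4r\Lambda$.
\end{lemma}

\begin{proof}
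The operator $D_r$ is the Dirac operator of the connection $\nabla^r$. The usual Lichnerowicz formula gives
\[
D_r^2=(\nabla^r)^*\nabla^r+\tfrac14\scal+ir\,c(d\theta).
\]
Since $\operatorname{div}V=0$, we have $(\nabla^r)^*\nabla^r=\nabla^*\nabla-2ir\nabla_V+r^2|V|^2$. Hence $(\nabla^r)^*\nabla^r=(\nabla^{-r})^*\nabla^{-r}-4ir\nabla_V$. Finally, $-4ir\nabla_V+ir\,c(d\theta)=4r\Lambda$.
\end{proof}

\begin{lemma}\label{lem:magnetic}
There is $C>0$ such that, for all $r\geq0$ and all compactly supported smooth spinors $u$ with $\Lambda u=0$,
\[
r\|u\|^2\leq C\big(\|\nabla^{-r}u\|^2+\|u\|^2\big).
\]
\end{lemma}

\begin{proof}
The tensors below, and their derivatives, are bounded on $Y$. This is because they are $\Gamma$-invariant and of product type on the end. Write $\nabla'=\nabla^{-r}$ and $\mathcal Q(u)=\|\nabla'u\|^2+\|u\|^2$.

Since $\Lambda u=0$, we have $\nabla'_Vu=\frac14c(d\theta)u-ir|V|^2u$. Pairing with $u$ gives
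\[
r\int|V|^2|u|^2\leq C_1\mathcal Q(u).
\]

Next we argue as in \cite{Mon}. The curvature of $\nabla'$ is $R^{\rm spin}-ir\,d\theta$. Contracting it with $d\theta$, we get
\[
2\sum_{i,j}(d\theta)_{ij}\nabla'_i\nabla'_ju=\sum_{i,j}(d\theta)_{ij}R^{\rm spin}_{ij}u-ir\sum_{i,j}(d\theta)_{ij}^2\,u .
\]
Pair this with $u$ and integrate by parts once on the left. The result is
\[
r\int|d\theta|^2|u|^2\leq C_2\mathcal Q(u).
\]

A non-zero Killing field on a connected manifold has a non-zero $1$-jet at every point. So $|V|^2+|d\theta|^2$ is positive everywhere. By cocompactness and the product structure, it is bounded below. The lemma follows by adding the two estimates.
\end{proof}

\subsection{Proof of Theorem \ref{thm:AH}}
We first recall the standard description of the index class. Let $\mathcal E$ be the Hilbert $C^*_r\Gamma$-module completion of the compactly supported spinors on $Y$. Its algebra of compact operators is $C^*(Y_0\subset Y)^\Gamma$. The operator $D$ is regular and self-adjoint on $\mathcal E$. If $\phi$ is an invariant function with cocompact support, then $\phi(D\pm i)^{-1}$ is compact. The class $\Ind(D)$ is the Fredholm index of $D$ on $\mathcal E$. The adjointable operators on $\mathcal E$ act faithfully on $L^2(Y)$, so positivity and invertibility can be checked there.

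The circle action splits $\mathcal E$ into the orthogonal sum of the eigenmodules of $\Lambda$. Let $\varsigma$ be the involution which is $+1$ where $\Lambda\geq0$ and $-1$ where $\Lambda<0$. For $r\geq0$ put
\[
\cD_r=D+ir\,c(V)\varsigma .
\]
This is a norm continuous family of bounded self-adjoint perturbations of $\cD_0=D$. It is odd if $\dim Y$ is even.

Let $u$ be a compactly supported smooth spinor with $\Lambda u=ku$. By Lemma \ref{lem:bismut},
\begin{equation}\label{key}
\|\cD_ru\|^2=\|\nabla^{\mp r}u\|^2+\tfrac14\int_Y\scal\,|u|^2+4r|k|\,\|u\|^2,
\end{equation}
with the upper sign for $k\geq0$. Such spinors span a core, and the three operators on the right of \eqref{key} preserve the eigenspaces of $\Lambda$. We draw two conclusions.

\emph{Every $\cD_r$ is Fredholm.} By \eqref{key}, $\cD_r^2\geq\frac14\scal$. The scalar curvature is uniformly positive on the end. So there are $b>0$ and an invariant function $\phi\geq0$ with cocompact support such that $\cD_r^2+\phi\geq2b^2$. Let $f$ be a continuous real function supported in $[-b,b]$. Then
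\[
b^2f(\cD_r)^2\leq f(\cD_r)(2b^2-\cD_r^2)f(\cD_r)\leq f(\cD_r)\,\phi\,f(\cD_r).
\]
The operator on the right is compact. Hence $f(\cD_r)$ is compact, which is the Fredholm property.

\emph{$\cD_r$ is invertible for large $r$.} If $k\neq0$, then $4r|k|\geq2r$. If $k=0$, we apply Lemma \ref{lem:magnetic}. In both cases \eqref{key} gives $\cD_r^2\geq c_1r-c_2$, with constants $c_1>0$ and $c_2$ independent of $k$ and $r$.

By homotopy invariance, $\Ind(D)=\Ind(\cD_r)=0$. \qed

\begin{remark}
Let $M$ be a closed connected spin manifold with a non-trivial circle action which has a fixed point. The action lifts to the universal cover and commutes with $\Gamma=\pi_1(M)$. Apply the theorem to $\widetilde M\times[0,1]$. It shows that the higher index difference in $K_{\dim M+1}(C^*_r\Gamma)$ of any two invariant metrics of positive scalar curvature is zero.
\end{remark}

\subsection{Proof of Corollary \ref{cor:psc}}
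(1) After passing to a finite cover, the group acts on spinors. Its maximal torus $T$ acts non-trivially on the manifold, and so does some circle in $T$. Apply Theorem \ref{thm:AH} with $\Gamma=T$. The boundary operator is invertible, so the index on the manifold with cylindrical ends is the APS index. Its character vanishes on $T$, hence everywhere.

\smallskip
(2) The slice of $\partial Y_0$ corresponds to a $G$-map $\partial Y_0\to G/K$. Extend this map constantly over a collar, and join it along the geodesics of $G/K$ to any $G$-map $Y_0\to G/K$. This gives a connected slice $Z_0$ of $Y_0$ whose boundary is the given slice $S$. By the hypothesis on stabilizers, $K$ acts non-trivially on $Z_0$.

For a slice-compatible metric $\mathbf h_\varepsilon$ on $\partial Y_0$, the projection to $G/K$ is a Riemannian submersion with totally geodesic fibres. By O'Neill's formula,
\[
\scal(\mathbf h_\varepsilon)=\scal(\mathbf h_S)+\varepsilon^2\scal(G/K)-\varepsilon^4|A|^2,
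\]
where $A$ is the O'Neill tensor of $\mathbf h_1$. The last two terms are non-positive. Hence $\scal(\mathbf h_S)>0$, and the scalar curvature remains positive as $\varepsilon$ decreases. For small $\varepsilon$ we can also deform the inner products on $\fp$ so that they agree on all boundary components.

These deformations do not change $\Ind(D)$, and neither does a change of metric in the interior. So we may assume that the metric on $Y$ is $\varepsilon^{-2}\mathbf b\oplus\mathbf h_Z$, where $Z$ is $Z_0$ with a cylindrical end and $\varepsilon$ is as small as we like.

A connected finite cover $\widetilde K$ of $K$ acts on the spinor module $\mathbb S_\fp$ of $\fp$ and on the spinor bundle $\mathbb S_Z$ of $Z$. The space of $L^2$-spinors on $Y$ is $(L^2(G)\otimes\mathbb S_\fp\,\hat\otimes\,L^2(Z,\mathbb S_Z))^{\widetilde K}$, and
\[
D=D_Z+\varepsilon D_\fp+\varepsilon^2R;
\]
see \cite{BC} or \cite[Chapter 10]{BGV}. Here $D_\fp=\sum c(e_i)R_{e_i}$, and $R$ is bounded and independent of $\varepsilon$.

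The operator $D_Z$ is Fredholm on $L^2(Z,\mathbb S_Z)$. By (1), the even and odd parts of its kernel are isomorphic $\widetilde K$-modules. Choose an odd, self-adjoint, $\widetilde K$-equivariant involution $J$ of this kernel, and extend it by zero. Then $(D_Z+J)^2\geq b^2$ for some $b>0$.

Let $J$ act fibrewise on $Y$. It is $G$-invariant and anticommutes with $D_\fp$, as does $D_Z$. Hence $(D_Z+J+\varepsilon D_\fp)^2\geq b^2$, and $D+J$ is invertible for small $\varepsilon$.

On the other hand, $J$ has finite rank on $L^2(Z,\mathbb S_Z)$. So it is a norm limit of operators $J\phi$, with $\phi$ invariant and of cocompact support. Thus $J(D\pm i)^{-1}$ is compact on $\mathcal E$, and $\Ind(D)=\Ind(D+J)=0$.

The delocalized APS theorem \cite{PPST1}, \cite[Theorem 1.2]{PPST2} states that
\[
\langle\tau_g^Y,\Ind(D)\rangle=\int_{Y_0^g}c^g\,{\rm AS}_g(D)-\tfrac12\eta_g(D_\partial)
\]
when $D_\partial$ is invertible. This gives the formula for $\eta_g(D_\partial)$. \qed

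\section{The heat kernel: proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:kernels}]
Let $u,u'$ be distributional sections of bounded order, supported in a fixed compact set. Assume either that $F\in\cA$, or that $F\in\cM$ and $u$ is smooth. In both cases $Fu$ lies in every $W^{m,j}$. Put $f(h)=\langle Fu,hu'\rangle$.

There are $j$ and a relatively compact open set $\Omega$ such that $|f(h)|\leq C\|Fu\|_{H^j(h\Omega)}$. By properness, the set $\{h:x\in h\Omega\}$ has bounded measure, uniformly in $x$. Therefore
\[
\int_G(1+|h|)^{2m}|f(h)|^2\,dh\leq C'\|Fu\|_{W^{m,j}}^2 .
\]
Since $F$ is invariant, the left and right derivatives of $f$ have the same form as $f$, with $u$ and $u'$ replaced by Lie derivatives. By (H2), $f\in\mathcal C(G)$. Its seminorms are controlled by seminorms of $F$, $u$ and $u'$.

For (1), let $u$ and $u'$ be derivatives of delta sections at points of a compact set. This gives the kernel estimates which define $\cB_g$. Let $c$ be a compactly supported cut-off function for $G$. The same estimates show that
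\[
f_F(h)=\int_Xc(x)\tr\big(hF(h^{-1}x,x)\big)\,dx
\]
belongs to $\mathcal C(G)$. Unfolding the integral $\tau_g(f_F)$ gives \eqref{trace}.

For (2), note that $(BF)(x,y)$ is obtained by evaluating at $y$ the image under $F^*$ of the section $B(x,\cdot)^*$. Translate $x$ into $S$. The translated sections form a bounded set of test sections. Hence $|(BF)(x,y)|\leq C_m\Xi_m(x,y)$, with $C_m$ controlled by seminorms of $F$ in $\cM$. Now apply (H1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:calculus}]
By elliptic regularity and cocompactness, $H^j$ is the domain of $|P|^j$ for $j\geq0$. So $e^{isP}$ is uniformly bounded on each $H^j$.

Let $m\geq1$. The commutator $[\varrho^m,P]$ is bounded from $W^{m-1,j}$ to $H^j$, because $D$ has order one and $C$ has a uniform kernel. We have
\[
\varrho^me^{isP}=e^{isP}\varrho^m+i\int_0^se^{i(s-u)P}[\varrho^m,P]e^{iuP}\,du .
\]
To justify this, use first the bounded weights $\varrho/(1+\varrho/r)$ and then let $r\to\infty$. The stated bound follows by induction for $m\geq0$, and by duality for $m<0$.

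By Fourier inversion, $\varphi(P)$ is bounded in $\cM$ in terms of the moments of $|\widehat\varphi|$. This gives the assertion on $A_t$. If $\varphi$ is Schwartz, apply the same bound to the functions $(1+\lambda^2)^k\varphi(\lambda)$, and use elliptic regularity in the weighted spaces. This gives the continuity of $\varphi\mapsto\varphi(P)\in\cA$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:times}]
(1) Let $\phi$ be a test function which equals $1$ near $0$ and vanishes on the non-zero spectrum. Then $\Pi=\phi(P)$ and $A_t-\Pi=(1-\phi(P))A_t$. The functions $(1-\phi(\lambda))e^{-t\lambda^2}$ tend to zero exponentially in the Schwartz space.

(2) The part of $Q$ with uniform kernel is handled by Lemma \ref{lem:kernels}(2). So let $Q$ be a differential operator. Since $P^2-D^2\in\cA$, the difference
\[
A_t-e^{-tD^2}=-\int_0^te^{-uP^2}(P^2-D^2)e^{-(t-u)D^2}\,du
\]
is $O(t)$ in $\cA$.

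Use a cut-off on the Fourier transform side to write $e^{-t\lambda^2}=a_t(\lambda)+b_t(\lambda)$. Here $\widehat a_t$ is supported in a small fixed interval, and $b_t=O(t^\infty)$ in the Schwartz space. By finite propagation speed and Lemma \ref{lem:displacement}, the kernel of $Qa_t(D)$ vanishes at all points $(g^{-1}x,x)$. Hence $\Tr_g(Qe^{-tD^2})=\Tr_g(Qb_t(D))=O(t^\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Put $\vartheta_t(\lambda)=\erf(\sqrt t\,\lambda)$. By Proposition \ref{prop:times}(1), the following integral converges in $\cA$:
\begin{align*}
\frac1{\sqrt\pi}\int_t^\infty PA_u\frac{du}{\sqrt u}&=\sgn P-\vartheta_t(P)\\
&=\big(\sgn P-\psi(D)\big)-\big(\vartheta_t(P)-\vartheta_t(D)\big)-(\vartheta_t-\psi)(D).
\end{align*}
It suffices to show that the last two terms lie in $\cA$ and that their traces tend to zero as $t\to0$.

We have $\widehat{\vartheta_t'}(\xi)=2e^{-\xi^2/4t}$. By Duhamel's formula,
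\[
\vartheta_t(P)-\vartheta_t(D)=\frac1\pi\int_\RR e^{-\xi^2/4t}\,\frac1\xi\int_0^\xi e^{iuP}Ce^{i(\xi-u)D}\,du\,d\xi .
\]
By Proposition \ref{prop:calculus}, this is $O(\sqrt t)$ in $\cA$.

The function $\vartheta_t-\psi$ is Schwartz, with Fourier transform $(2e^{-\xi^2/4t}-\widehat{\psi'}(\xi))/(i\xi)$. Split it by a cut-off which equals $1$ on an interval containing the support of $\widehat{\psi'}$. One summand gives an operator of propagation less than $\ell$, whose trace $\Tr_g$ is zero. The other summand is $O(t^\infty)$ in the Schwartz space. This completes the proof.
\end{proof}

\end{document}
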